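\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage]{hyperref}

\title{Bott vanishing for Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

{\it Bott vanishing }for a smooth projective variety $X$ is the statement
that
$$H^j(X,\Omega^i_X\otimes L)=0$$
whenever $L$ is an ample line bundle, $i\geq 0$, and $j>0$.
It concerns all the ample line bundles on $X$ at once, and so
it is a property of the variety rather than of a polarization.

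The classical examples are projective space (Bott)
and, more generally, smooth projective toric varieties
(Danilov and Steenbrink). Further rationally connected examples include
the quintic del Pezzo surface \cite{Totarobott}, GIT quotients
of $(\P^1)^n$ \cite{Torres}, and 19 non-toric Fano 3-folds
\cite{Totarofano}. At the other extreme, a variety of dimension $d>0$
with $K_X$ ample never has this property, because $H^d(X,K_X)\neq 0$.

Between these lie the varieties with trivial canonical bundle.
Up to a finite \'etale cover, each of them is a product of abelian varieties,
hyperk\"ahler manifolds, and Calabi-Yau manifolds \cite{BeauvilleCY}.
Here a {\it Calabi-Yau manifold }means a simply connected smooth complex
projective variety $X$ of dimension $d\geq 3$ with $K_X$ trivial and
$H^j(X,O)=0$ for $0<j<d$. The first two kinds of factor
are known to provide examples. Abelian varieties satisfy Bott vanishing,
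and Totaro proved it for K3 surfaces of Picard number 1
whose degree is 20 or at least 24 \cite{Totarobott}.
For the third kind, Kawakami and Totaro showed
that Bott vanishing fails for all Calabi-Yau hypersurfaces in projective
space \cite[section 3.1]{KT}. As far as we know, it has been open whether
any Calabi-Yau manifold satisfies Bott vanishing, even in dimension 3.

We settle this question in all dimensions.

\begin{theorem}
\label{main}
For every $d\geq 3$, there is a Calabi-Yau manifold of dimension $d$
that satisfies Bott vanishing.
\end{theorem}

All the examples are built from one surface: the rational elliptic
surface $f\colon S\to \P^1$ with singular fibers $I_9,I_1,I_1,I_1$.
Theorem \ref{main} is a consequence of the following result,
which puts no condition on the canonical bundle.

\begin{theorem}
\label{general}
Let $B$ be a smooth complex projective toric variety. Let
$t_1,\ldots,t_s\colon B\to \P^1$ be morphisms that extend primitive
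characters of the torus, and let $g_1,\ldots,g_s$ be general automorphisms
of $\P^1$. Then the fiber product
$$X=\{(b,x_1,\ldots,x_s)\in B\times S^s :
g_k(t_k(b))=f(x_k)\text{ for all }k\}$$
is a smooth projective variety that satisfies Bott vanishing.
\end{theorem}

For $B=\P^1$ and $s=2$, this is one of Schoen's Calabi-Yau 3-folds
\cite{Schoen}. Our even-dimensional examples are crepant resolutions
of quotients of products of K3 surfaces, of the kind constructed
by Voisin and Cynk-Hulek \cite{Voisin, CH}. Thus the point
is the vanishing theorem, rather than the varieties themselves.
The choice of $S$ matters: with a general rational elliptic surface
in its place, Bott vanishing fails in every dimension
(Proposition \ref{failure}).

Here is the idea of the proof. The fiber with nine components forces
the relevant line bundles on $S$ to be large, so large
that their sections separate
all 12 critical points of $f$ (Proposition \ref{nodes}).
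As a result, certain direct images on $\P^1$ are sums of line bundles
of nonnegative degree. That lets us pass from $B$ to $X$ one elliptic
curve at a time, starting from Bott vanishing for toric varieties.
The link between $H^1(\Omega^1\otimes L)$ on an elliptic surface
and the critical points of the fibration is due to Totaro
\cite[section 6]{Totarobott}; see also Wang \cite{Wang}.
Our description of the ample line bundles on $X$ (Lemma \ref{ample})
is an integral analog of results on nef cones of fiber products
by Grassi-Morrison and Gachet-Lin-Wang \cite{GM, GLW}.

\tableofcontents

\section{Background}

We work over $\C$, and we often write tensor products of line bundles
additively. Say that Bott vanishing holds {\it for a pair }$(Y,M)$,
with $M$ a line bundle on a smooth projective variety $Y$,
if $H^j(Y,\Omega^i_Y\otimes M)=0$ for all $j>0$ and $i\geq 0$.

Besides the cone theorem and Kawamata-Viehweg vanishing \cite{KM},
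we use two groups of known results. The first concerns toric varieties.
For part (1), see \cite{BTLM, Mustata}. Part (2) is a case
of Batyrev-Borisov vanishing \cite[Theorem 9.2.7]{CLS}.

\begin{theorem}
\label{toric}
Let $B$ be a smooth projective toric variety.

(1) Bott vanishing holds for $(B,A)$ for every ample line bundle $A$.

(2) Let $D$ be a nef divisor on $B$ whose polytope has no lattice point
in its relative interior. Then $H^j(B,O(-D))=0$ for all $j$.
\end{theorem}

The second group consists of the two ingredients of Reider's method
\cite{Reider}, due to Griffiths-Harris \cite{GH} and Bogomolov
\cite{Bogomolov}.

\begin{theorem}
\label{bundles}
Let $L$ be a line bundle on a smooth projective surface $S$.

(1) Let $W$ be a finite subset of $S$. Suppose that each section of $K_S+L$
which vanishes at all but one point of $W$ vanishes on all of $W$.
Then there is a vector bundle $V$ of rank 2 and an exact sequence
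$0\to O_S\to V\to L\otimes I_W\to 0$.

(2) Let $V$ be a vector bundle of rank 2 with determinant $L$
and $L^2>4c_2(V)$. Then there are a divisor $E$, a finite subscheme $W'$,
and an exact sequence
$$0\to L(-E)\to V\to O(E)\otimes I_{W'}\to 0$$
such that $(L-2E)\cdot A>0$ for every ample divisor $A$.
\end{theorem}

\section{The elliptic surface}
\label{surface}

In this section, we find the nef cone of $S$ and prove the vanishing
statement on $S$ that underlies the whole paper.

Let $f\colon S\to \P^1$ be the rational elliptic surface with singular
fibers $I_9,I_1,I_1,I_1$. It comes from the pencil of cubics
$x^2y+y^2z+z^2x=\lambda xyz$, and its Mordell-Weil group is $\Z/3$
\cite{Beauville, MP}. Write $F$ for the class of a fiber.
Then $K_S=-F$, and so the relative dualizing sheaf is
$\omega_f=O(F)=f^*O(1)$. Let $\Delta\subset \P^1$ be the set
of four critical values. The $I_9$ fiber, over $\infty$, is a cycle
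of $(-2)$-curves $\Theta=\Theta_0+\cdots+\Theta_8$.
Let $Z\subset S$ be the set of critical points of $f$. It consists
of the nine nodes of $\Theta$ and the nodes $z_1,z_2,z_3$ of the three
irreducible singular fibers.

Let $P_0,P_1,P_2$ be the three sections of $f$, with the zero section $P_0$
meeting $\Theta_0$. They are $(-1)$-curves. If $P_1$ meets $\Theta_i$,
then Shioda's height formula \cite[Theorem 8.6]{Shioda}
for the torsion section $P_1$ reads
$$0=2+2P_0\cdot P_1-i(9-i)/9.$$
So $P_0\cdot P_1=0$, and $i$ is 3 or 6. Using the group law, we see
that the three sections are disjoint, and we can number them so that
$P_0,P_1,P_2$ meet $\Theta_0,\Theta_3,\Theta_6$.

\begin{lemma}
\label{nef}
A divisor on $S$ with nonnegative degree on the twelve curves
$\Theta_i$ and $P_m$ is nef.
\end{lemma}

\begin{proof}
Let $N$ be such a divisor. Since $S$ has Picard number 10,
its $K_S$-negative extremal rays are spanned by $(-1)$-curves.
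A $(-1)$-curve has degree 1 on $F$, and so it is one of the sections.
By the cone theorem, it remains to show that $N\cdot \alpha\geq 0$
for every class $\alpha$ in the closed cone of curves with
$K_S\cdot\alpha\geq 0$, that is, with $F\cdot\alpha=0$.
For $A$ ample and $\epsilon>0$ rational, $N+\epsilon A$ is ample
over $\P^1$. So $N+\epsilon A+mF$ is ample for $m$ large, and hence
$(N+\epsilon A)\cdot\alpha\geq 0$. Now let $\epsilon$ go to zero.
\end{proof}

\begin{definition}
A line bundle $L$ on $S$ is {\it admissible }if $L\cdot\Theta_i>0$
for all $i$ and $L\cdot P_m\geq 0$ for all $m$.
\end{definition}

There is a smallest admissible line bundle. Namely, let
$$H=3(P_0+P_1+P_2)+\Theta_0+\Theta_3+\Theta_6+2F.$$
We have the following intersection numbers, where $m=0,1,2$
and $i$ is not a multiple of 3.
\begin{center}
\begin{tabular}{c|rrr}
& $P_m$ & $\Theta_{3m}$ & $\Theta_i$ \\
\hline
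$P_0+P_1+P_2$ & $-1$ & 1 & 0\\
$\Theta_0+\Theta_3+\Theta_6$ & 1 & $-2$ & 1\\
$F$ & 1 & 0 & 0\\
\hline
$H$ & 0 & 1 & 1
\end{tabular}
\end{center}
Thus $H\cdot F=9$ and $H^2=21$. By Lemma \ref{nef}, $H$ is nef,
and $L-H$ is nef for every admissible $L$. In particular,
an admissible line bundle is nef, with $L^2\geq 21$.

\begin{proposition}
\label{nodes}
For every admissible line bundle $L$ on $S$, we have
$$H^1(S,L(-F))=0 \quad\text{and}\quad H^1(S,L\otimes I_Z)=0.$$
\end{proposition}

\begin{proof}
Since $L-F=K_S+L$ and $L$ is nef and big, the first statement
is Kawamata-Viehweg vanishing.

Next, observe that
\begin{equation}
\label{four}
L\cdot C\geq 4\text{ for every irreducible curve $C$ through one of }
z_1,z_2,z_3.
\end{equation}
Indeed, if $C$ is a fiber, then $L\cdot C\geq 9$. Otherwise
$F\cdot C\geq 2$, because $C$ passes through a singular point of a fiber.
Then $C$ is not one of the curves $P_m$ or $\Theta_i$,
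and so $L\cdot C\geq H\cdot C\geq 2F\cdot C\geq 4$.

We now use Reider's method to show that $z_1,z_2,z_3$ impose independent
conditions on the sections of $K_S+L$. Suppose not, and let $W$
be a minimal subset that fails to impose independent conditions.
By minimality, Theorem \ref{bundles}(1) applies, giving
a vector bundle $V$ with determinant $L$ and $c_2(V)=|W|\leq 3$.
As $L^2>12$, we get a subsheaf $L(-E)$ of $V$ as in
Theorem \ref{bundles}(2). For $A$ ample, we have
$2(L-E)\cdot A=L\cdot A+(L-2E)\cdot A>0$, and so there is no nonzero
map $L(-E)\to O_S$. Therefore the composite $L(-E)\to V\to L\otimes I_W$
is not zero. That is, we can take $E$ to be an effective divisor
containing $W$.

Let $e=L\cdot E$. Computing $c_2(V)$ from the second exact sequence gives
$e-E^2\leq 3$. Since $L$ is nef, we also have $(L-2E)\cdot L\geq 0$.
Together with the Hodge index theorem, this gives
$$e-3\leq E^2\leq e^2/L^2\leq e/2.$$
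So $e\leq 6$. Then $E^2\leq 36/21$, so that $E^2\leq 1$ and $e\leq 4$.
Then $E^2\leq 16/21$, so that $E^2\leq 0$ and $e\leq 3$.
But $L$ is nef and some component of $E$ passes through a point of $W$,
and so $e\geq 4$ by \eqref{four}. This contradiction proves
the independence.

Let $Z'=\{z_1,z_2,z_3\}$. Since $H^1(S,L(-F))=0$, we have shown that
$H^1(S,L(-F)\otimes I_{Z'})=0$. The ideal of the nine nodes in $O_{\Theta}$
is $\bigoplus_i O_{\Theta_i}(-2)$. So restriction to $\Theta$ gives
an exact sequence
$$0\to L(-F)\otimes I_{Z'}\to L\otimes I_Z\to
\bigoplus_{i=0}^8 O_{\Theta_i}(L\cdot\Theta_i-2)\to 0.$$
The sheaf on the right has no $H^1$, because $L\cdot \Theta_i\geq 1$.
Hence $H^1(S,L\otimes I_Z)=0$.
\end{proof}

\begin{corollary}
\label{push}
Let $L$ be admissible, and let $G$ be either $L$ or $L(F)\otimes I_Z$.
Then $R^jf_*G=0$ for $j>0$, and $f_*G$ is a direct sum of line bundles
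$O(a)$ with $a\geq 0$.
\end{corollary}

\begin{proof}
In both cases, Proposition \ref{nodes} says that $H^1(S,G(-F))=0$.
By the Leray spectral sequence, both $H^0(\P^1,(R^1f_*G)(-1))$ and
$H^1(\P^1,(f_*G)(-1))$ are zero. The sheaf $R^1f_*G$ has finite support,
since $L$ has positive degree on the smooth fibers. So it is zero.
The sheaf $f_*G$ is torsion-free, hence a sum of line bundles $O(a)$,
and the second vanishing means that each $a$ is nonnegative.
\end{proof}

\section{Pulling back the elliptic surface}

We now show that Bott vanishing is preserved when we pull back $S$
by a morphism $Y\to \P^1$. We begin with the fibers of such a morphism.
The two exact sequences in the next proof are those used in
\cite[Lemma 3.1]{Totarofano} to go in the opposite direction,
from a divisor to the ambient variety.

\begin{lemma}
\label{fiber}
Let $Y$ be a smooth projective variety, and let $D$ be a smooth fiber
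of a nonconstant morphism $t\colon Y\to \P^1$. If Bott vanishing holds for
$(Y,M)$ and $(Y,M\otimes t^*O(1))$, then $H^j(D,\Omega^i_D\otimes M)=0$
for all $j>0$ and $i\geq 0$.
\end{lemma}

\begin{proof}
The line bundle $O(D)=t^*O(1)$ is trivial on $D$. So we have exact sequences
$$0\to \Omega^i_Y\otimes M\to \Omega^i_Y\otimes M(D)\to
(\Omega^i_Y\otimes M)|_D\to 0$$
and
$$0\to \Omega^{i-1}_D\to \Omega^i_Y|_D\to \Omega^i_D\to 0.$$
By the first one, $(\Omega^i_Y\otimes M)|_D$ has no higher cohomology.
By the second, $H^j(D,\Omega^i_D\otimes M)$ then injects into
$H^{j+1}(D,\Omega^{i-1}_D\otimes M)$ for $j>0$. The lemma follows
by induction on $i$, since $\Omega^{-1}_D=0$.
\end{proof}

For the rest of this section, let $Y$ be a smooth projective variety
and $t\colon Y\to \P^1$ a nonconstant morphism that is smooth
at all points over $\Delta$. Let $X=Y\times_{\P^1}S$, with projections
$\pi\colon X\to Y$ and $p\colon X\to S$. Both projections are flat,
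and at each point of $X$ at least one of them is smooth. Also, $\pi$
has connected fibers. So $X$ is a smooth projective variety.
For $z\in Z$, let $Y_z=p^{-1}(z)$. It is isomorphic
to the smooth fiber of $t$ over $f(z)$.

\begin{lemma}
\label{filtration}
For each $i\geq 0$, the sheaf $\Omega^i_X$ has a filtration whose
successive quotients are
$$\pi^*\Omega^i_Y,\qquad \pi^*\Omega^{i-1}_Y\otimes p^*(I_Z(F)),
\qquad \bigoplus_{z\in Z}\Omega^{i-2}_{Y_z}.$$
\end{lemma}

\begin{proof}
Away from the subvarieties $Y_z$, the morphism $\pi$ is smooth of relative
dimension 1, and we have the usual exact sequence
$$0\to \pi^*\Omega^i_Y\to \Omega^i_X\xrightarrow{\;\rho\;}
p^*\omega_f\otimes \pi^*\Omega^{i-1}_Y\to 0.$$
Near a point of $Y_z$, choose analytic coordinates $u$ on $\P^1$,
$x,y$ on $S$ with $u=xy$, and $u,w_1,\ldots,w_m$ on $Y$.
Then $x,y,w_1,\ldots,w_m$ are coordinates on $X$, with $Y_z=\{x=y=0\}$.
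The line bundle $\omega_f$ is generated by $\eta=dx/x=-dy/y$.
An $i$-form on $X$ can be written uniquely as
$$\alpha+dx\wedge\beta+dy\wedge\gamma+dx\wedge dy\wedge\delta,$$
where $\alpha,\beta,\gamma,\delta$ are $O_X$-linear combinations
of wedge products of $dw_1,\ldots,dw_m$. Since
$dx\wedge dy=(dx/x)\wedge du$, the map $\rho$ takes this form to
$$\eta\otimes(x\beta-y\gamma+du\wedge\delta).$$
So $\rho$ extends over $Y_z$. Its kernel consists of the forms with
$\delta=0$ and $(\beta,\gamma)=(y\epsilon,x\epsilon)$ for some $\epsilon$,
that is, the forms $\alpha+du\wedge\epsilon$. Thus the kernel
is still $\pi^*\Omega^i_Y$.

The formula also shows that the image of $\rho$ contains
$p^*(I_Z\otimes\omega_f)\otimes\pi^*\Omega^{i-1}_Y$, and that the quotient
by this subsheaf is $\omega_f|_z$ tensored with the kernel of
$\Omega^{i-1}_Y|_{Y_z}\to\Omega^{i-1}_{Y_z}$. That kernel is
$du\wedge\Omega^{i-2}_{Y_z}\cong \Omega^{i-2}_{Y_z}$.
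Since $\omega_f=O(F)$, we are done.
\end{proof}

\begin{proposition}
\label{step}
Let $M$ be a line bundle on $Y$ such that Bott vanishing holds for
$(Y,M\otimes t^*O(a))$ for all $a\geq 0$. Let $L$ be an admissible
line bundle on $S$. Then Bott vanishing holds for $(X,\pi^*M\otimes p^*L)$.
\end{proposition}

\begin{proof}
Tensor the filtration of Lemma \ref{filtration} with $\pi^*M\otimes p^*L$.
It suffices to show that the three quotients have no higher cohomology.

The first two have the form $\pi^*(\Omega^q_Y\otimes M)\otimes p^*G$,
with $G$ as in Corollary \ref{push}. Since $t$ is flat, we have
$R\pi_*p^*G=t^*Rf_*G$, which is a direct sum of line bundles $t^*O(a)$
with $a\geq 0$. By the projection formula, the cohomology we want
is a direct sum of groups $H^j(Y,\Omega^q_Y\otimes M\otimes t^*O(a))$.
These vanish for $j>0$, by assumption.

Since $p^*L$ is trivial on $Y_z$, the third quotient is
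$\bigoplus_z\Omega^{i-2}_{Y_z}\otimes M$. It has no higher cohomology
by Lemma \ref{fiber}.
\end{proof}

\section{Fiber products over a toric variety}
\label{products}

In this section, we prove Theorem \ref{general}. What remains to be done
is to show that Proposition \ref{step} reaches every ample line bundle.

Let $B$ and $t_1,\ldots,t_s$ be as in Theorem \ref{general}.
Write $\tau_k=g_k\circ t_k$ and $T_k=t_k^*O(1)\cong\tau_k^*O(1)$.
A primitive character is part of a basis of the character lattice.
So the function field $K=\C(B)$ is purely transcendental over $\C(t_k)$,
and a general fiber of $t_k$ is irreducible. By Bertini's theorem,
the following holds for general $g_1,\ldots,g_s$, and it is the only
generality assumption we need.
\begin{quote}
$(*)$ The fibers $\tau_k^{-1}(c)$, for $1\leq k\leq s$ and $c\in\Delta$,
are distinct smooth irreducible divisors, and their union has simple
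normal crossings.
\end{quote}

Let $X_0=B$, and let $X_k=X_{k-1}\times_{\P^1}S$, formed using the composite
of $X_{k-1}\to B$ with $\tau_k$. Thus $X=X_s$. Given $b\in B$, let $J$
be the set of $l$ such that $\tau_l(b)\in\Delta$. By $(*)$, the morphism
$(\tau_l)_{l\in J}\colon B\to(\P^1)^J$ is smooth at $b$. It follows that,
at the points over $b$, $X_{k-1}$ is smooth over
$\prod_{l\in J,\,l<k}S\times\prod_{l\in J,\,l\geq k}\P^1$.
In particular, $X_{k-1}\to\P^1$ is smooth at all points over $\Delta$.
So each step $X_k\to X_{k-1}$ is as in the previous section,
and $X$ is a smooth projective variety.

From now on, write $\pi\colon X\to B$ and $p_k\colon X\to S$
for the projections. Note that $p_k^*F=\pi^*T_k$.

\begin{lemma}
\label{picard}
The group $\Pic(X)$ is generated by $\pi^*\Pic(B)$ and the subgroups
$p_k^*\Pic(S)$.
\end{lemma}

\begin{proof}
The generic fiber of $\pi$ is a product of elliptic curves
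$E_1,\ldots,E_s$ over $K$. By the theorem of the cube,
$$\Pic(E_1\times\cdots\times E_s)\cong\bigoplus_k\Pic(E_k)\oplus
\bigoplus_{k<l}\Hom_K(E_k,E_l).$$
Along the divisor $\tau_k^{-1}(\infty)$, the curve $E_k$ has multiplicative
reduction, while $E_l$ has good reduction for $l\neq k$, by $(*)$.
So these curves are not isogenous, and the $\Hom$ groups are zero.
Next, $\Pic(E_k)$ is generated by the $K$-points of $E_k$.
An elliptic curve acquires no new points over a purely transcendental
extension. So these points are just the three that come from
$P_0,P_1,P_2$.

Therefore $\Pic(X)$ is generated by the divisors $p_k^*P_m$ together with
the prime divisors that do not dominate $B$. Since $\pi$ is flat,
each of the latter is a component of $\pi^*\Gamma$ for some prime divisor
$\Gamma$ in $B$, and it dominates $\Gamma$. If $\Gamma$ is not one of the
divisors $\tau_k^{-1}(\infty)$, then the fiber of $\pi$ over a general point
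of $\Gamma$ is reduced and irreducible, and so $\pi^*\Gamma$ is prime.
If $\Gamma=\tau_k^{-1}(\infty)$, then that fiber is $\Theta$ times a product
of smooth elliptic curves, and so the components of $\pi^*\Gamma$
are the nine divisors $p_k^*\Theta_i$.
\end{proof}

\begin{lemma}
\label{ample}
Every ample line bundle on $X$ can be written as
$$L=\pi^*A+p_1^*L_1+\cdots+p_s^*L_s$$
with $A$ an ample line bundle on $B$ and $L_1,\ldots,L_s$ admissible
line bundles on $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{picard}, $L$ has this form for some line bundles $A$
and $L_k$. Over a point of $\tau_k^{-1}(\infty)$, there is a curve in $X$
that maps isomorphically to $\Theta_i$ under $p_k$ and to a point
under all the other projections. Since $L$ is ample, it follows that
$L_k\cdot\Theta_i>0$.

We are free to subtract a multiple of $F$ from $L_k$ and add the same
multiple of $T_k$ to $A$. Since $F\cdot P_m=1$, we can arrange that
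$\min_m L_k\cdot P_m=0$ for each $k$. Then $L_k$ is admissible. Moreover,
there is a section $\sigma_k\colon\P^1\to S$ of $f$ with $\sigma_k^*L_k$
trivial. These determine a section $\sigma\colon B\to X$ of $\pi$
with $\sigma^*L=A$. Since $\sigma$ is a closed embedding, $A$ is ample.
\end{proof}

\begin{proof}
(Theorem \ref{general})
Fix admissible line bundles $L_1,\ldots,L_s$. Omitting pullbacks from the
notation, we claim that Bott vanishing holds for
$$(X_k,\,A+L_1+\cdots+L_k)$$
for each $0\leq k\leq s$ and every ample line bundle $A$ on $B$.
For $k=0$, this is Theorem \ref{toric}(1). Suppose that it holds for $k-1$.
Since $T_k$ is nef, $A+aT_k$ is ample for all $a\geq 0$. So the line bundle
$M=A+L_1+\cdots+L_{k-1}$ on $X_{k-1}$ satisfies the hypothesis
of Proposition \ref{step}, which gives the claim for $k$.
By Lemma \ref{ample}, the case $k=s$ covers all ample line bundles on $X$.
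\end{proof}

\section{The Calabi-Yau examples}
\label{examples}

Since $\omega_f=f^*O(1)$, the variety $X$ in Theorem \ref{general} has
$$K_X=\pi^*(K_B+T_1+\cdots+T_s).$$
So we look for toric varieties whose anticanonical bundle is a sum
of pencils. We use two series, given by the root lattices
$$A_n=\Big\{a\in\Z^{n+1}:\sum a_k=0\Big\}\quad (n\geq 1),\qquad
D_n=\Big\{a\in\Z^n:\sum a_k\text{ is even}\Big\}\quad (n\geq 2).$$
Let $N\subset \Z^s$ be one of these lattices, so that $N$ has rank $n$,
and $s$ is $n+1$ or $n$. The coordinate functions on $N$ are characters
$t_1,\ldots,t_s$ of the torus $N\otimes\C^*$.

\begin{lemma}
\label{base}
There is a smooth projective toric variety $B$ with torus $N\otimes\C^*$
such that each $t_k$ extends to a morphism $B\to\P^1$ and
$-K_B=T_1+\cdots+T_s$. Any $s-1$ of the characters $t_k$ are part
of a basis of the character lattice. In particular, each $t_k$ is primitive.
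\end{lemma}

\begin{proof}
Forgetting any one coordinate maps $N$ onto $\Z^{s-1}$, and $s\geq 2$.
That proves the last two statements.

Let $\Sigma_0$ be the fan cut out on $N_{\R}$ by the hyperplanes $a_k=0$.
It is the normal fan of a zonotope, and so it is projective. By a {\it root},
we mean a vector $\pm e_k\pm e_l$ with $k\neq l$ that lies in $N$.
The rays of $\Sigma_0$ are generated by the roots in the case of $A_n$,
and by the vectors $\pm 2e_k$ in the case of $D_n$. In both cases,
every cone of dimension at least 2 contains a root. Order the roots
in any way, and let $\Sigma$ be obtained from $\Sigma_0$ by star subdivision
at each root in turn. Then $\Sigma$ is projective \cite[section 11.1]{CLS}.

Let us show, by induction on the dimension of a cone $\sigma$ of $\Sigma_0$,
that the cones of $\Sigma$ inside $\sigma$ are smooth. We can assume
that $\dim(\sigma)\geq 2$. Let $r$ be the first root in $\sigma$.
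The subdivision at $r$ replaces $\sigma$ by the cones
$\R^{\geq 0}r+\sigma'$, for the facets $\sigma'$ of $\sigma$ not
containing $r$. Such a facet is $\sigma\cap\{a_k=0\}$ for some $k$
with $r_k=\pm 1$. So every lattice point of $\R^{\geq 0}r+\sigma'$
is a nonnegative integer multiple of $r$ plus a lattice point of $\sigma'$.
The function $\sum_l|a_l|$ is linear on $\sigma$ and equal to 2 on roots.
Hence every root in $\R^{\geq 0}r+\sigma'$ other than $r$ lies in $\sigma'$.
It follows that the maximal cones of $\Sigma$ inside $\R^{\geq 0}r+\sigma'$
are spanned by $r$ and the maximal cones of $\Sigma$ inside $\sigma'$.
They are smooth, by induction and the fact that $r_k=\pm 1$.

Let $B$ be the toric variety of $\Sigma$. No coordinate changes sign
on a cone of $\Sigma$, and so each $t_k$ extends to a morphism $B\to\P^1$.
Let $D_v$ be the toric divisor corresponding to a primitive ray
generator $v$. Then $t_k^*(0)+t_k^*(\infty)=\sum_v|v_k|D_v$.
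Every $v$ is a root or $\pm 2e_k$, and so $\sum_k|v_k|=2$. Therefore
$2\sum_kT_k=2\sum_vD_v=-2K_B$. Since $\Pic(B)$ is torsion-free,
the lemma is proved.
\end{proof}

\begin{proof}
(Theorem \ref{main})
Apply Theorem \ref{general} to the toric variety of Lemma \ref{base}.
We obtain a smooth projective variety $X$ with $K_X$ trivial that satisfies
Bott vanishing. Its dimension $d=n+s$ is $2n+1$ for $A_n$ and $2n$
for $D_n$. So every $d\geq 3$ occurs. It remains to compute the cohomology
of $O_X$ and the fundamental group.

We have $Rf_*O_S\cong O\oplus O(-1)[-1]$ on $\P^1$. Applying flat base
change and the projection formula to each step $X_k\to X_{k-1}$ gives
$$H^j(X,O)\cong\bigoplus_{J\subset\{1,\ldots,s\}}
H^{j-|J|}\Big(B,-\sum_{k\in J}T_k\Big).$$
If $J$ is nonempty and proper, then the polytope of $\sum_{k\in J}T_k$
is a unit cube of dimension $|J|$, by Lemma \ref{base}. So $J$ contributes
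nothing, by Theorem \ref{toric}(2). The empty set contributes
$H^j(B,O)$, which is nonzero only for $j=0$. The full set contributes
$H^{j-s}(B,K_B)$, which is nonzero only for $j=d$. Thus $H^j(X,O)=0$
for $0<j<d$.

Finally, let $\sigma\colon B\to X$ be the section given by $P_0$ in every
factor. Let $W_k\subset X$ be the subvariety on which all coordinates $x_l$
with $l\neq k$ lie on $P_0$. Then $W_k$ contains $\sigma(B)$,
and it is isomorphic to the smooth projective variety $B\times_{\P^1}S$
formed using $\tau_k$. Since $K$ is purely transcendental over $\C(t_k)$,
the variety $W_k$ is birational to $S\times\P^{n-1}$. So it is rational,
hence simply connected.

Let $U\subset B$ be the open set over which $\pi$ is smooth, and let $b\in U$.
The fundamental group of $\pi^{-1}(U)$, based at $\sigma(b)$, maps onto
that of $X$. It is generated by loops in $\sigma(U)$ and loops in the $s$
elliptic curve factors of the fiber over $b$. Each of these loops lies
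in some $W_k$. So $X$ is simply connected.
\end{proof}

\section{Failure for general elliptic surfaces}

To conclude, we show that the construction depends on using a special
elliptic surface. A general rational elliptic surface with a section
has 12 singular fibers, all of type $I_1$.

\begin{proposition}
\label{failure}
In the construction of section \ref{examples}, replace $S$ by a rational
elliptic surface with a section and 12 fibers of type $I_1$. Then,
in every dimension $d\geq 3$, the resulting variety $X$ has an ample
line bundle $L$ with $H^1(X,\Omega^1_X\otimes L)\neq 0$.
\end{proposition}

\begin{proof}
We keep the notation $f\colon S\to\P^1$ and $Z$ for the new surface and its
12 critical points. Let $P$ be a section. As all fibers are irreducible,
$P+(1+\epsilon)F$ is ample for every $\epsilon>0$. So, for any ample
line bundle $A$ on $B$, the line bundle
$$L=\pi^*A+\sum_kp_k^*(P+F)$$
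is ample. Indeed, it is the restriction of an ample $\Q$-divisor
on $B\times S^s$, as we see by moving a small multiple of each $T_k$
from $A$ to the $k$th factor.

We have $Rf_*O(P)=O$. Since $P$ avoids $Z$, and the points of $Z$
lie in distinct fibers, we also have $Rf_*(O(P)\otimes I_Z)=O(-12)$.
The local calculation in Lemma \ref{filtration} gives that
$\Omega^1_{S/\P^1}=I_Z(F)$, and so there is an exact sequence
$$0\to\pi^*\Omega^1_B\to\Omega^1_X\to\bigoplus_kp_k^*(I_Z(F))\to 0.$$
Tensor with $L$ and push forward to $B$, using that $\sum_kT_k=-K_B$.
The first term gives $\Omega^1_B\otimes(A-K_B)$, which has no higher
cohomology by Theorem \ref{toric}(1). Therefore
$$H^1(X,\Omega^1_X\otimes L)\cong\bigoplus_kH^1(B,A-K_B-11T_k).$$

Let $\varphi\colon B\to B'$ be the toric contraction of an extremal ray
on which $T_1$ is positive, and let $C\cong\P^1$ be an invariant curve
spanning that ray. The fibers of $\varphi$ have dimension at most 1,
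because $t_1$ is finite on them. So $C$ has nonpositive self-intersection
on each invariant surface containing it, and hence $-K_B\cdot C\leq 2$.
Choose a toric divisor $D$ with $D\cdot C=1$, and let $A=D+\varphi^*A'$
with $A'$ sufficiently ample on $B'$. Then $A$ is ample, and
$G=A-K_B-11T_1$ has degree at most $-8$ on $C$. Since the fibers
of $\varphi$ have dimension at most 1, the sheaf $R^1\varphi_*G$
maps onto $H^1(C,G)\neq 0$. For $A'$ sufficiently ample, it follows that
$H^1(B,G)=H^0(B',R^1\varphi_*G)$ is not zero.
\end{proof}

\end{document}
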